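# Extension Complexity of Cyclic Polytopes: Tensorized Certificates of Nonnegativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear extended formulations of the cyclic polytope $P^d_n$, the convex hull of the points $(x,x^2,\dots,x^d)$ with $x=0,\dots,n-1$. Two questions guide the work: "*does $P^d_n$ have a formulation of size polynomial in $d$ and $\log n$?*" and "*how fast must the size grow with $n$ when $d$ is fixed?*"

The answer to the first is yes. For every $\varepsilon>0$ we construct a formulation of size $d^{C(\varepsilon)}(\log n)^{2+\varepsilon}$, where the best previous bound was $O(\log n)^{\lfloor d/2\rfloor}$. The construction tensorizes the slack polynomials along the binary digits of $x$ and replaces the leading digits by short hashes.

For the second, we prove a lower bound of order $(\log n)^2/(\log\log n)^3$ for all $d\ge4$. The extension complexity is therefore $(\log n)^{2+o(1)}$ in every fixed dimension $d\ge 4$.

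*Keywords:* cyclic polytopes, extended formulations, nonnegative rank, tensorization, Bernstein basis, hashing.

## 1. Introduction

We study the polytopes
$$P^d_n:=\operatorname{conv}\{(x,x^2,\dots,x^d):\ x=0,\dots,n-1\},\qquad n>d\ge2,$$
through their *extension complexity* $\operatorname{xc}(P^d_n)$. This is the least number of facets of a polytope that has $P^d_n$ as an affine image. Minimizing a polynomial of degree $d$ over $n$ consecutive integers is a linear program of that size. Throughout, $\log$ is the logarithm in base 2.

### 1.1. Previous Work

Ben-Tal and Nemirovski [3] showed that regular $2^k$-gons have formulations of size $O(k)$. Their folding construction was developed in [9, 13], and a similar bound for the matrix $((i-j)^2)$ is in [12].

Bogomolov, Fiorini, Maksimenko and Pashkovich [4] applied folding to $P^2_n$ and multiplied $\lfloor d/2\rfloor$ copies of the resulting factorization. They obtained
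$$\operatorname{xc}(P^d_n)\le 2\big(2\lfloor\log(n-1)\rfloor+2\big)^{\lfloor d/2\rfloor},\tag{1.1}$$
and left open whether there is a matching lower bound. They also observed that, by [8], the zero pattern of the slack matrix cannot give more than $O(d^2\log n)$.

To our knowledge, (1.1) has not been improved, and the best lower bound for fixed $d$ is of order $\log n$ [10]. For *semidefinite* formulations of trigonometric cyclic polytopes, Fawzi, Saunderson and Parrilo [7] obtained size $O(d\log n)$ under a divisibility assumption.

### 1.2. Nonnegativity and Tensorization

By Yannakakis' theorem, $\operatorname{xc}(P^d_n)$ is the least number of nonnegative functions on $\{0,\dots,n-1\}$ that generate a cone containing every polynomial of degree at most $d$ that is nonnegative there (Appendix A).

We approach this cone through *tensorization*, in the form used by Ali and Nouy [1] for approximation with tensor networks; see [11, 15, 17] for its origins. A function is viewed as a function of the digits of its argument, ordered from coarse to fine, and of one local variable. Polynomials of degree at most $d$ form a space closed under dyadic dilation. Hence fixing leading digits never leaves this $(d+1)$-dimensional space, whatever the depth.

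To certify nonnegativity, we fix digits until the local polynomial has positive Bernstein coefficients, as in [5]. Each polynomial needs only few cells. The cells depend on the polynomial, however, and there are about $2n$ of them in total.

We therefore replace the indicator of a cell by a *test* from a small universal family. Tests have false positives. Closure under dilation gives an exact formula for the resulting error. We arrange that false positives occur only where the polynomial is large enough to absorb them.

Several tools are borrowed. Hashing was used for extended formulations in [14], and our hash functions are those of [6]. The reduction to few random seeds follows [16]. The cone of Section 4 is in the spirit of Sherali and Adams [18]. The splitting of ranges of levels is familiar from range queries [2].

### 1.3. Main Results and Outline

We prove the following.

- Cyclic polytopes have formulations of polynomial size. With an absolute constant $C$,
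$$\operatorname{xc}(P^d_n)\le(\log n)^2\Big(2+\frac{\log\log n}{\log d}\Big)^{C\log d}.$$
This is at most $d^{C(\varepsilon)}(\log n)^{2+\varepsilon}$ for every $\varepsilon>0$ (Theorem 5.3).
- The exponent 2 is optimal. For $d\ge4$, every formulation has size at least $c(\log n)^2/(\log\log n)^3$ (Theorem 5.5).
- Consequently, the exponent of $\log n$ in (1.1) is correct for $d\le5$ and too large for every $d\ge6$ (Corollary 5.6).

**Outline.** Section 2 tensorizes a facet polynomial and attaches a tree of cells to it. Section 3 constructs the tests. Section 4 defines a cone with few generators and proves two inequalities in it. The main theorems are in Section 5, and Section 6 discusses their scope. Appendix A recalls Yannakakis' theorem, and Appendix B contains three deferred proofs.

## 2. Tensorization

Fix $d\ge2$ and $L$ with $2^L>d$, and put $\Omega:=\{0,\dots,2^L-1\}$. A *facet polynomial* is a polynomial
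$$f(x)=\pm\prod_{j=1}^d(x-z_j)$$
with distinct zeros $z_j\in\Omega$ that is nonnegative on $\Omega$. There are fewer than $2^{dL}$ of them. Up to Section 5.2, $f$ denotes a facet polynomial. Constants in $O(\cdot)$ are absolute.

### 2.1. Digits and Local Polynomials

Write $x=\sum_sx_s2^s$ with $x_s\in\{0,1\}$. A *cell* of level $l$ is a set $u=\{a,\dots,a+2^l-1\}$, where $a\ge0$ is a multiple of $2^l$. We write $\operatorname{lev}(u)=l$ and $|u|=2^l$.

For $s\ge l$, the cell of level $s$ containing $u$ is $u^s$, where $s>L$ is allowed. The *parent* of $u$ is $u^+:=u^{l+1}$, and $u$ is a *child* of $u^+$.

**Definition 2.1** (Local Polynomials). For a cell $u\subseteq\Omega$ of level $l$ with least element $a$, and for $x\in\Omega$, set
$$f_u(x):=f\big(a+(x\bmod 2^l)\big),\qquad \delta_u(x):=\mathbf 1[x_l=a_l].$$
With the local variable $\bar x:=2^{-l}(x\bmod2^l)$, the Bernstein functions of level $l$ are
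$$B_{l,k}(x):=\binom dk\bar x^k(1-\bar x)^{d-k},\qquad 0\le k\le d.$$

The functions $B_{l,0},\dots,B_{l,d}$ are nonnegative and sum to 1.

**Lemma 2.2** (Telescoping). *Let $\mathcal T$ be a tree of cells obtained from $\Omega$ by repeatedly splitting a cell into its two children. For any functions $T_u$ on $\Omega$ with $T_\Omega=1$,*
$$f=\sum_{w\text{ leaf}}T_wf_w+\sum_{c\in\mathcal T\setminus\{\Omega\}}(T_{c^+}\delta_c-T_c)f_c.\tag{2.1}$$

*Proof.* If $c,c'$ are the children of $v$, then $f_v=\delta_cf_c+\delta_{c'}f_{c'}$. Hence $\sum_cT_{c^+}\delta_cf_c$ is the sum of $T_vf_v$ over the cells $v$ that were split. Everything on the right of (2.1) cancels except $T_\Omega f_\Omega=f$. ∎

### 2.2. The Tree of a Facet

**Definition 2.3** (Magnitude and Density). For a cell $u$, set $\rho_j(u):=\operatorname{dist}(z_j,u)+3|u|$ and
$$M(u):=\prod_{j=1}^d\rho_j(u),\qquad \varphi(u):=\ln M(u),\qquad N(u):=\sum_{j=1}^d\frac{|u|}{\rho_j(u)}.$$

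The magnitude $M(u)$ bounds $f$ on $u$. The density $N(u)$ is a smoothed count of the zeros near $u$. It is at most $d/3$, with equality if $u\supseteq\Omega$.

**Lemma 2.4** (Change of Level).

1. *If $w\subseteq u$, then $2(|u|-|w|)\le\rho_j(u)-\rho_j(w)\le3(|u|-|w|)$.*
2. *If $w$ is a child of $u$, then $N(w)\le N(u)\le2N(w)$ and $N(u)\le\varphi(u)-\varphi(w)\le3N(w)$.*
3. *The cells $w\subseteq u$ of any one level satisfy $\sum_wN(w)^2\le16N(u)^2$.*

The proof is in Appendix B. Part 2 gives
$$0\le\varphi(u)-\varphi(w)\le3\big(\operatorname{lev}(u)-\operatorname{lev}(w)\big)N(u)\qquad(w\subseteq u).\tag{2.2}$$

**Lemma 2.5** (Bernstein Coefficients). *For a cell $u\subseteq\Omega$ of level $l$, we have $f_u=\sum_k\beta_kB_{l,k}$ with $|\beta_k|\le M(u)$. If $N(u)\le1/8$, then also $\beta_k\ge M(u)/2$.*

*Proof.* Write the $j$-th factor of $f_u$ as $(1-\bar x)(a-z_j)+\bar x(a+|u|-z_j)$ and expand. Then $\beta_k$ is an average of products $\pm\prod_j(e_j-z_j)$ with $e_j\in\{a,a+|u|\}$, and
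$$\rho_j(u)-4|u|\le|e_j-z_j|\le\rho_j(u).$$
If $N(u)\le1/8$, no zero lies in $[a,a+|u|]$. Every product then has the sign of $f(a)>0$ and is at least $M(u)(1-4N(u))$. ∎

**Definition 2.6** (Tree of a Facet). Start from $\Omega$ and split every cell of positive level with $N>1/8$. The resulting tree is $\mathcal T$. Its cells are called *nodes*, and $\mathcal T_l$ is the set of nodes of level $l$.

**Lemma 2.7** (Size of the Tree). *Every level $0,\dots,L$ has at least one and at most $W:=228d^2$ nodes. There is $Q=d^{O(1)}$, with $Q\ge1$, such that*
$$\sum_{u\in\mathcal T:\ M(u)\le X}M(u)\le QX\qquad\text{for all }X>0.$$

The proof is in Appendix B.

## 3. Membership Tests

The test for a node $v$ compares $x$ with $v$ in a few digits and a few hashes. We first choose the levels at which to hash, then the hash functions.

### 3.1. Ladders

**Definition 3.1** (Ladder). Let $J\ge1$ and $t\ge3$ be integers. A *ladder over level $l$* is a sequence $g_0<\dots<g_r$ such that

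- $g_0=\min(l+t,L)$, $r\le J$, and $g_r$ is the only term that is at least $L$;
- the steps $\lambda_i:=g_i-g_{i-1}$ are powers of two, with $\lambda_i\le L$ and $\lambda_{i-1}\le2\lambda_i$.

If $\lambda_i=2^{p_i}$, the integers $p_i+2i$ increase strictly and lie in $[1,\log L+2J]$. The number of ladders over a given level is therefore at most
$$\sum_{r\le J}\binom{\lfloor\log L\rfloor+2J}{r}\le\Big(e\Big(2+\frac{\log L}{J}\Big)\Big)^J.\tag{3.1}$$

When a node $v$ is fixed, we write $N_s:=N(v^s)$ and $A_s:=\varphi(v^s)-\varphi(v)$.

**Lemma 3.2** (Adapted Ladders). *There is an integer $J$, depending only on $d$, with $\log d\le J=O(\log d)$ and the following property. For every $t\ge3$ and every node $v$, there is a ladder over $\operatorname{lev}(v)$ such that for each step $(a,b)=(g_{i-1},g_i)$:*

1. *every cell $w\subseteq v^b$ of level $a$ satisfies $\varphi(w)-\varphi(v)\ge A_a/10$;*
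2. *if $i\ge2$, then $\lambda_{i-1}N_b\le4A_a$.*

The proof is in Appendix B. We fix this $J$ and set
$$K:=2(J+2)\big(J(W+1)+1\big),\qquad\Gamma:=3KQ,\qquad t:=\lceil160\ln\Gamma\rceil.\tag{3.2}$$
Thus $\Gamma=d^{O(1)}$ and $t=O(\log d)$.

For each node $v$ we fix a ladder as in Lemma 3.2 and put $\hat v:=v^{g_0}$. Proper ancestors of a node have density above $1/8$. So, by Lemma 2.4,
$$A_{g_0}\ge t/8\ge20\ln\Gamma\qquad\text{if }g_0<L.\tag{3.3}$$
We call a cell $w$ *heavy for $v$* if $M(w)\ge\Gamma M(v)$. A cell that contains a heavy cell is heavy.

### 3.2. Keys and Seeds

**Definition 3.3** (Keys). A *key* $H$ is a $24J\times L$ matrix over $\mathbb F_2$, with columns indexed by $0,\dots,L-1$. For $x\in\Omega$, let $H_g(x)$ be the sum of the columns $s\ge g$ with $x_s=1$. We divide this vector into blocks $H^{(1)}_g(x),\dots,H^{(J)}_g(x)$ of 24 bits.

Note that $H_L=0$. Also, $H_g$ is constant on every cell $w\subseteq\Omega$ of level at most $g$, and we write $H_g(w)$ for its value.

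Given a node $v$ and a key $H$, put $\mathcal S_r:=\{\Omega\}$ and define downwards
$$\begin{aligned}
\mathcal U_i&:=\{\text{cells of level }g_i\text{ contained in a member of }\mathcal S_{i+1}\},&&0\le i<r,\\
\mathcal S_i&:=\{w\in\mathcal U_i:\ H^{(i)}_{g_i}(w)=H^{(i)}_{g_i}(v)\},&&1\le i<r.
\end{aligned}$$
The key is *selective for $v$* if all cells in $\mathcal U_0,\dots,\mathcal U_{r-1}$ are heavy for $v$.

**Lemma 3.4** (Selective Keys). *A uniformly random key is selective for $v$ with probability at least $2^{-J}$.*

*Proof.* We may assume $r\ge1$. Put $\mu(w):=\varphi(w)-\varphi(v)-\ln\Gamma$. We reveal the blocks in the order $r-1,\dots,1$ and maintain the following condition: $\mu>0$ on $\mathcal U_i,\dots,\mathcal U_{r-1}$, and
$$\sum_{w\in\mathcal S_i,\ w\not\supseteq v}\Big(\frac{\lambda_iN(w)}{\mu(w)}\Big)^2\le\frac1{36}.\tag{3.4}$$
It is trivial for $i=r$. Suppose it holds for some $i\ge1$, and let $w'\in\mathcal U_{i-1}$ lie in $w\in\mathcal S_i$.

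- If $w\not\supseteq v$, then (2.2) and (3.4) give $\mu(w')\ge\mu(w)-3\lambda_iN(w)\ge\mu(w)/2$.
- If $w\supseteq v$, then Lemma 3.2(1) and (3.3) give $\mu(w')\ge A_{g_{i-1}}/20$.

Hence $\mu>0$ on $\mathcal U_{i-1}$. If $i=1$, the key is selective.

Let $i\ge2$. Apply Lemma 2.4(3) in both cases, with $\lambda_{i-1}\le2\lambda_i$ in the first and Lemma 3.2(2) in the second. This gives
$$\sum_{w'\in\mathcal U_{i-1}}\Big(\frac{\lambda_{i-1}N(w')}{\mu(w')}\Big)^2\le\frac{16\cdot4\cdot4}{36}+16\cdot80^2<2^{17}.$$
Block $i-1$ is independent of $\mathcal U_{i-1}$. Each $w'\not\supseteq v$ enters $\mathcal S_{i-1}$ with probability $2^{-24}$. By Markov's inequality, (3.4) fails for $i-1$ with conditional probability at most $36/128<1/2$. There are fewer than $J$ such rounds. ∎

A *seed* is a list of $m:=\lceil2^J\ln(2(L+1)(W+1))\rceil$ keys. It *suits* $f$ if it contains

- for every node $v$, a key that is selective for $v$;
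- for every level $g$, a key $H$ such that $H_g$ is injective on $\mathcal T_g$.

**Lemma 3.5** (Few Seeds). *There are $dL$ seeds such that every facet polynomial is suited by one of them.*

*Proof.* For a random key, $H_g$ is injective on $\mathcal T_g$ with probability at least $1-W^22^{-24J}\ge1/2$. So a given $f$ imposes at most $(L+1)(W+1)$ requirements, each met by a random key with probability at least $2^{-J}$.

By the choice of $m$, a random seed suits $f$ with probability at least $1/2$. Take $dL$ independent seeds and apply a union bound over the fewer than $2^{dL}$ facet polynomials. ∎

### 3.3. Probes and Tests

**Definition 3.6** (Probes). Fix a seed. A *probe of level $l$* is specified by a ladder over $l$ and three keys $H,H',H''$ of the seed. It is the map
$$x\longmapsto\Big((x_s)_{l\le s<g_0},\ H'_l(x),\ H''_{g_0}(x),\ H^{(1)}_{g_1}(x),\dots,H^{(r-1)}_{g_{r-1}}(x)\Big).$$

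A probe of level $l$ is constant on cells of level $l$. It has at most $J+2$ components and takes at most $2^{t+72J}$ values. The family of probes does not depend on $f$. For any key $H$ of the seed, $H_l(x)$ can be read from a probe of level $l$.

Suppose now that the seed suits $f$. For each level $g$, choose a key that is injective on $\mathcal T_g$ as above, and call it the *decoder* of level $g$.

**Definition 3.7** (Tests and Errors). For a node $v$, let $\pi_v$ be the probe given by the ladder of $v$, a selective key $H$ for $v$, and the decoders $H',H''$ of levels $\operatorname{lev}(v)$ and $g_0$. Set
$$T_v(x):=\mathbf 1[\pi_v(x)=\pi_v(v)],\qquad E_v:=|T_{v^+}\delta_v-T_v|\quad(v\ne\Omega),\qquad E_\Omega:=0.$$

We have $T_\Omega=1$, and $T_v\le\delta_v$ for $v\neq\Omega$. At each $x$, at most one test of a given level equals 1. Two probes of that level determine which one, if any: the first reads the decoder, and the second evaluates the only candidate.

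## 4. Local Cones

We define a cone in which every pointwise inequality involving few probes is valid. We then chain such inequalities across long ranges of levels.

### 4.1. Basic Notions

Let $\mathcal G(l)$ consist of the following levels, as far as they lie in $[0,L]$:

- $L$ and $l-1,l,\dots,l+t+1$;
- all terms of all ladders over $l$;
- for each $p\ge0$, the nearest multiples of $2^p$ strictly above and strictly below $l$.

Put $\mathcal G^2(l):=\bigcup_{g\in\mathcal G(l)}\mathcal G(g)$. This set contains $\mathcal G(l)$.

**Definition 4.1** (Local Cone). For a fixed seed, $\mathcal K$ is the convex cone generated by the functions
$$B_{l,k}(x)\prod_{i=1}^6\mathbf 1[\pi_i(x)=\eta_i].$$
Here $0\le l\le L$, $0\le k\le d$, each $\pi_i$ is a probe with level in $\mathcal G^2(l)$, and $\eta_i$ is one of its values. We write $F\preceq G$ if $G-F\in\mathcal K$.

A function is *$l$-local* if it can be evaluated by reading at most six probes with levels in $\mathcal G^2(l)$. Each probe may be chosen according to the values already read.

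A nonnegative $l$-local function is a nonnegative combination of the indicators of the possible sequences of readings. So its product with each $B_{l,k}$ lies in $\mathcal K$. Summing over $k$, the function itself lies in $\mathcal K$. This yields the rule
$$F\le G\ \text{ pointwise and }\ G-F\text{ local}\quad\Longrightarrow\quad F\preceq G.\tag{4.1}$$

**Lemma 4.2** (Number of Generators). *Let $\Lambda:=(2+\log L/\log d)^{\log d}$. The cone $\mathcal K$ has at most $L\Lambda^{O(1)}$ generators.*

*Proof.* We have $\Lambda\ge d$, and $\Lambda\ge\log L$ by Bernoulli's inequality. Hence $m$ and $2^{t+72J}$ are $\Lambda^{O(1)}$. By (3.1), so is the number of ladders over a level, and therefore so is $|\mathcal G^2(l)|$. Each $l$ thus contributes $\Lambda^{O(1)}$ generators. ∎

### 4.2. Inequalities across Levels

From here to Section 5.2 the seed suits $f$. By (4.1), $T_v\succeq0$ and $E_v\succeq0$ for all nodes.

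Call two levels *linked* if they lie in a common set $\mathcal G(l)$. Let $g,g'\in\mathcal G(l)$ with $g'\ge g+2$, and let $h$ be an integer in $(g,g')$ divisible by the highest power $2^p$. It is the only multiple of $2^p$ in $(g,g')$, so $h\in\mathcal G(g)\cap\mathcal G(g')$. Thus $h$ is linked to both $g$ and $g'$, and all three levels lie in $\mathcal G^2(l)$. We call $h$ the *splitting level*.

For $u\in\mathcal T_{g'}$ and $g<g'$, set
$$X(u,g):=T_u\Big(1-\sum_{w\in\mathcal T_g,\ w\subseteq u}T_w\Big).$$

**Lemma 4.3** (Descent). *If $g<g'$ are linked and $u\in\mathcal T_{g'}$, then*
$$X(u,g)\preceq\sum_{\substack{w\in\mathcal T,\ w\subsetneq u\\ \operatorname{lev}(w)\ge g}}E_w+\sum_{\substack{w\subseteq u\text{ leaf}\\ \operatorname{lev}(w)>g}}T_w.$$

*Proof.* We use induction on $g'-g$. Let $g'=g+1$. If $u$ is a leaf, then $X(u,g)=T_u$. Otherwise $X(u,g)\le E_c+E_{c'}$ for the children $c,c'$, and (4.1) applies.

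If $g'\ge g+2$, let $h$ be the splitting level. Pointwise,
$$X(u,g)\le X(u,h)+\sum_{u'\in\mathcal T_h,\ u'\subseteq u}X(u',g).$$
Both sides can be evaluated from $\pi_u$, two probes of level $h$ and two probes of level $g$. So the inequality holds with $\preceq$. Apply the induction hypothesis to each term and add. ∎

For $w\in\mathcal T_g$, a level $g'\ge g$ and a key $H$ of the seed, set
$$Y(w,g',H):=T_w\,\mathbf 1[H_{g'}(x)\ne H_{g'}(w)].$$

**Lemma 4.4** (Ascent). *If $g\le g'$ are linked and $w\in\mathcal T_g$, then*
$$Y(w,g',H)\preceq\sum_{u\in\mathcal T,\ u\supseteq w}E_u.$$

*Proof.* Define
$$Z(w,g'):=T_w\Big(1-T_{w^{g'}}\,\mathbf 1\big[(H_g-H_{g'})(x)=(H_g-H_{g'})(w)\big]\Big).$$
We claim that $Z(w,g')\preceq\sum_{g\le s<g'}E_{w^s}$ for linked levels.

For $g'=g$, both sides vanish. Let $g'=g+1$. If $T_w=1$ and $E_w=0$, then $T_{w^+}=1$ and the digit $x_g$ agrees with $w$. Hence $Z(w,g+1)\le E_w$, and (4.1) applies.

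For larger $g'$, the splitting level $h$ gives
$$Z(w,g')\le Z(w,h)+Z(w^h,g').$$
This inequality involves three tests and three hashes, so it holds with $\preceq$. The claim follows by induction.

Finally, $H_L=0$ implies $Y(w,g',H)\le Z(w,g')+Z(w^{g'},L)$. This involves four probes, and $g'$ is linked to $L$. Apply (4.1) and the claim. ∎

## 5. Bounds on the Extension Complexity

We show that each error can be charged to nodes of much larger magnitude, which gives the upper bound. We then show that the exponent of $\log n$ cannot be lowered.

### 5.1. Charging the Errors

Let $\mathcal L$ be the set of leaves of positive level. For a node $v$, set
$$\operatorname{cost}(v):=\sum_{u\in\mathcal T\text{ heavy for }v}E_u+\sum_{u\in\mathcal L\text{ heavy for }v}T_u.$$

**Lemma 5.1** (Soundness of Tests). *For every node $v$,*
$$T_v(1-T_{\hat v})\preceq J(W+1)\operatorname{cost}(v).$$

*Proof.* If $g_0=L$, the left side vanishes. Otherwise take the sets $\mathcal U_i,\mathcal S_i$ belonging to the selective key of $v$. Put $\mathcal S_0:=\{\hat v\}$, and read $g_r$ as $L$. Define
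$$F_i:=T_v\Big(1-\sum_{u\in\mathcal S_i\cap\mathcal T}T_u\Big),$$
so that $F_r=0$ and $F_0=T_v(1-T_{\hat v})$.

Fix $1\le i\le r$. Let $H$ be the selective key if $i\ge2$, and the decoder of level $g_0$ if $i=1$. Then
$$F_{i-1}\le F_i+\sum_{u\in\mathcal S_i\cap\mathcal T}X(u,g_{i-1})+\sum_{w\in\mathcal U_{i-1}\cap\mathcal T}Y(w,g_{i-1},H).\tag{5.1}$$
To see this, suppose that $F_{i-1}(x)=1$ and that the first two terms on the right vanish. Then $T_w(x)=1$ for some node $w\in\mathcal U_{i-1}\setminus\mathcal S_{i-1}$. The hash that $\pi_v$ reads at level $g_{i-1}$ distinguishes $w$ from $v$. Since $T_v(x)=1$, it also distinguishes $w$ from $x$. So the last sum equals 1.

Both sides of (5.1) can be evaluated from $\pi_v$, two probes of level $g_i$ and three probes of level $g_{i-1}$. All these levels lie in $\mathcal G(\operatorname{lev}(v))$, so (5.1) holds with $\preceq$.

Now apply Lemmas 4.3 and 4.4. Every node that appears in their bounds contains a cell of $\mathcal U_{i-1}$, and is therefore heavy for $v$. The cells $u$ in the first sum are disjoint, so that sum is $\preceq\operatorname{cost}(v)$. Each of the at most $W$ terms of the second sum is $\preceq\operatorname{cost}(v)$. Summing over $i$ proves the lemma. ∎

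**Lemma 5.2** (Charging). *For every node $c$, we have $E_c\preceq K\operatorname{cost}(c)$.*

*Proof.* Let $c\ne\Omega$ and $l=\operatorname{lev}(c)$. Since $T_c\le\delta_c$,
$$E_c=\delta_cT_c(1-T_{c^+})+\delta_cT_{c^+}(1-T_c).$$
Let $(y,y')$ be either ordering of $c$ and $c^+$. For each component of $\pi_{y'}$, let $\chi$ indicate that its value at $x$ differs from its value on $c$. By (4.1),
$$\delta_cT_y(1-T_{y'})\preceq\sum_\chi\delta_cT_y\chi,$$
and the sum has at most $J+2$ terms.

Put $h:=\operatorname{lev}(\hat y)$. If $\delta_cT_y=1$ at $x$, then the digits $x_l,\dots,x_{h-1}$ agree with $c$. We treat the two kinds of component separately.

*The digit component.* It involves only positions in $[l,h]$. A mismatch must therefore be at position $h$, which forces $T_{\hat y}=0$. Hence $\delta_cT_y\chi\le T_y(1-T_{\hat y})$.

*A hash component.* It is $H_g$ or a block of $H_g$, with $g\ge l$. Put $g^*:=\max(g,h)$. A mismatch forces $H_{g^*}(x)\ne H_{g^*}(\hat y)$. Hence
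$$\delta_cT_y\chi\le T_y(1-T_{\hat y})+Y(\hat y,g^*,H).$$

These inequalities involve at most four probes, of levels $l,l+1,h,g^*$, which all lie in $\mathcal G(\operatorname{lev}(y'))$. So they hold with $\preceq$, and $h$ is linked to $g^*$.

If $\hat y=\Omega$, the term $Y$ vanishes. Otherwise $\hat y$ is heavy for $y$ by (3.3), and Lemma 4.4 gives $Y(\hat y,g^*,H)\preceq\operatorname{cost}(y)$. Together with Lemma 5.1,
$$\delta_cT_y\chi\preceq\big(J(W+1)+1\big)\operatorname{cost}(y).$$
Finally $\operatorname{cost}(y)\preceq\operatorname{cost}(c)$, because $M(y)\ge M(c)$. Summing over $\chi$ and both orderings gives the constant $K$ of (3.2). ∎

### 5.2. Formulations of Polynomial Size

**Theorem 5.3** (Upper Bound). *There is an absolute constant $C$ such that, for all $n>d\ge2$,*
$$\operatorname{xc}(P^d_n)\le(\log n)^2\Big(2+\frac{\log\log n}{\log d}\Big)^{C\log d}.$$
*In particular, $\operatorname{xc}(P^d_n)\le d^{C(\varepsilon)}(\log n)^{2+\varepsilon}$ for every $\varepsilon>0$.*

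*Proof.* First let $n=2^L$. We show that $f\in\mathcal K$ whenever the seed suits $f$. Put
$$\mathbf E:=\sum_{c\in\mathcal T}M(c)E_c,\qquad\mathbf T:=\sum_{w\in\mathcal L}M(w)T_w.$$

We bound the terms of (2.1) from below. If $w$ is a leaf of level 0, then $f_w$ is a nonnegative constant, so $T_wf_w\succeq0$. If $w\in\mathcal L$, then $N(w)\le1/8$, and Lemma 2.5 gives $T_wf_w\succeq\frac12M(w)T_w$.

For a node $c\ne\Omega$ of level $l$, the Bernstein coefficients $\beta_k$ of $f_c$ give
$$(T_{c^+}\delta_c-T_c)f_c+M(c)E_c=\sum_{k}\big[\beta_k(T_{c^+}\delta_c-T_c)+M(c)E_c\big]B_{l,k}.$$
Each bracket is $l$-local, and it is nonnegative by Lemma 2.5. So this function lies in $\mathcal K$. Altogether,
$$f\succeq\tfrac12\mathbf T-\mathbf E.$$

Next, multiply Lemma 5.2 by $M(c)$ and sum over $c$. By Lemma 2.7, a given $E_u$ or $T_u$ receives the coefficient
$$K\sum_{c:\ M(c)\le M(u)/\Gamma}M(c)\le\frac{KQ}{\Gamma}M(u)=\frac{M(u)}3.$$
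Hence $\mathbf E\preceq\frac13(\mathbf E+\mathbf T)$. This says that $\frac12\mathbf T-\mathbf E\in\mathcal K$, and so $f\in\mathcal K$.

Now collect the generators for the $dL$ seeds of Lemma 3.5. By Lemma 4.2, these are at most $L^2\Lambda^{O(1)}$ nonnegative functions. Their cone contains every facet polynomial, so Lemma A.2 gives the bound for $n=2^L$.

For general $n$, put $L=\lfloor\log n\rfloor$. If $2^L\le d$, then $\operatorname{xc}(P^d_n)\le n<2d$. Otherwise cover $\{0,\dots,n-1\}$ by $\Omega$ and its translate $\Omega+n-2^L$. Use the generators for $\Omega$ on $\Omega$, and their translates on the remaining points, each extended by zero. By Lemma A.2, this gives $\operatorname{xc}(P^d_n)\le2\operatorname{xc}(P^d_{2^L})$.

The last assertion follows from $C\log(2+y)\le\varepsilon y+C(\varepsilon)$, applied with $y=\log\log n/\log d$. ∎

### 5.3. No Subquadratic Formulation

The two factors $\log n$ in Theorem 5.3 count levels and seeds. The lower bound has the same two sources. A generator is useful at few levels, while at each level many generators are needed to tell the cells apart.

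Let $L$ be large, and put $\kappa:=64L^2$ and $k:=\lceil\log\kappa\rceil$. Let $x,a$ lie in a cell $u\subseteq\Omega$ of level $l\ge k$. A function $\psi\ge0$ on $\Omega$ is *sensitive to $(u,x,a)$* if

- $\psi(x)>0$;
- $\psi\le\kappa\,\psi(x)$ on $u$;
- $\psi\le\psi(x)/\kappa$ on the cell of level $l-k$ containing $a$.

Let $p_l(\psi)$ be the probability of this event when $u$ is a uniform cell of level $l$ and $x,a$ are independent and uniform in $u$.

**Lemma 5.4** (Few Sensitive Levels). *For every $\psi\ge0$ and every integer $q\le L/(2k)$,*
$$\sum_{i=1}^qp_{ik}(\psi)\le1+\ln L.$$

*Proof.* Give $x$ the color $\lfloor\log_\kappa\psi(x)\rfloor$, with color $-\infty$ at zeros of $\psi$. Sensitivity has two consequences. The color of $x$ is one of the two largest in $u$, and it does not occur in the subcell of $a$.

The function $F(\theta):=\theta\max(0,\ln(L\theta))$ is convex on $[0,1]$. For each cell, sum $F$ over the densities of the colors in it. Let $\Psi_l$ be the average of this sum over the cells of level $l$. Then $0\le\Psi_l\le\ln L$.

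Suppose a color has density $\theta>0$ in $u$ and is absent from a fraction $p$ of the subcells of level $l-k$. By Jensen's inequality, the average of $F$ over these subcells is at least
$$(1-p)F\Big(\frac{\theta}{1-p}\Big)\ge F(\theta)+\theta p\,\mathbf 1[\theta\ge1/L].$$
Here $\theta p$ is the probability that $x$ has this color and the subcell of $a$ misses it. Of the two largest colors, those with density below $1/L$ contribute at most $2/L$. Therefore
$$p_l(\psi)\le\Psi_{l-k}-\Psi_l+2/L,$$
and the sum telescopes. ∎

**Theorem 5.5** (Lower Bound). *There is an absolute constant $c>0$ such that, for all $n>d\ge4$,*
$$\operatorname{xc}(P^d_n)\ge c\,\frac{(\log n)^2}{(\log\log n)^3}.$$

*Proof.* Put $L=\lfloor\log n\rfloor$ and $R=\operatorname{xc}(P^d_n)$. We may assume that $L$ is large and $R\le L^2$. By Lemma A.2, there are functions $\psi_1,\dots,\psi_R\ge0$ on $\Omega$ whose cone contains
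$$f_{a,b}(y):=(y-a)^2(y-b)^2\qquad\text{for all }a,b\in\Omega.$$
Let $x\notin\{a,b\}$. In a representation of $f_{a,b}$, some term supplies at least a fraction $1/R$ of the value at $x$. Its generator satisfies
$$\psi_i(x)>0,\qquad\psi_i(y)\le R\,\psi_i(x)\,\frac{f_{a,b}(y)}{f_{a,b}(x)}\quad(y\in\Omega).\tag{5.2}$$

Put $q:=\lfloor L/(2k)\rfloor$ and $s:=R(1+\ln L)/q$. By Lemma 5.4, there is a level $l$ with $k\le l\le L/2$ at which the expected number of sensitive generators is at most $s$.

With probability at least $1/2$, we have $|x-a|\ge|u|/4$. With probability at least $3/4$, at most $4s$ generators are sensitive. Hence at least a quarter of the cells $u$ of level $l$ contain a pair $(x_u,a_u)$ with both properties. Keep at least half of these cells so that no two are adjacent. At least $2^{L/2-3}$ cells remain. For each of them, let $I_u$ be the set of indices of the generators sensitive to $(u,x_u,a_u)$.

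Take two remaining cells $u\ne u'$ and apply (5.2) with $x=x_u$, $a=a_u$ and $b=x_{u'}$. For $y\in u$ we have $|y-b|\le2|x-b|$, and so
$$\frac{f_{a,b}(y)}{f_{a,b}(x)}\le64\,\frac{(y-a)^2}{|u|^2}.$$
Since $64R\le\kappa$ and $4^{-k}\le\kappa^{-2}$, the generator $\psi_i$ is sensitive to $(u,x_u,a_u)$. By (5.2) it also vanishes at $x_{u'}$. Thus $i\in I_u\setminus I_{u'}$.

The sets $I_u$ are therefore distinct, and each has at most $4s$ elements. Hence $(R+1)^{4s}\ge2^{L/2-3}$. This gives $s\ge c'L/\log L$, and then $R\ge c''L^2/(\log L)^3$. ∎

**Corollary 5.6** (Fixed Dimension). *As $n\to\infty$, $\operatorname{xc}(P^d_n)$ is of order $\log n$ for $d=2,3$, and equals $(\log n)^{2+o(1)}$ for every fixed $d\ge4$.*

*Proof.* The cases $d=2,3$ are known: combine (1.1) with the bound $\operatorname{xc}(P^d_n)\ge\log n$ from [10]. For $d\ge4$, use Theorems 5.3 and 5.5. ∎

## 6. Concluding Remarks

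Since $\operatorname{xc}(P^d_n)\ge\max(d+1,\log n)$, Theorem 5.3 determines the extension complexity up to a fixed power over the whole range $n>d\ge2$.

**The role of tensorization.** A formulation must reproduce every slack exactly, so small errors cannot be discarded. The identity (2.1) holds for arbitrary tests because the local polynomials are consistent under refinement. All of them lie in one space of dimension $d+1$, so the trailing digits cost only that factor. Hashing is needed only for the leading digits.

**The role of consecutive integers.** Refinement maps consecutive integers to consecutive integers, and some such structure is necessary. For certain sets $S$ of $n$ integers between $1$ and $2n$, the polygon $\operatorname{conv}\{(x,x^2):x\in S\}$ has extension complexity of order at least $\sqrt{n/\log n}$ [9]. Our results thus concern the realization $P^d_n$ and not its combinatorial type.

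**The continuous moment curve.** Let $0<\varepsilon\le1/2$ and $n=\lceil d/\varepsilon\rceil+1$. A rescaled copy of $P^d_n$ approximates $\operatorname{conv}\{(y,\dots,y^d):0\le y\le1\}$ within $\varepsilon$ in the maximum norm. By Theorem 5.3 it has a formulation of size $d^{O(1)}\log^3(1/\varepsilon)$. This is an analogue, for moment bodies, of the approximation of the Euclidean ball in [3].

**What remains open.** We have not determined the best exponent of $d$, and ours is large. Nor have we determined the power of $\log\log n$. The seeds come from a probabilistic argument, and we do not give an explicit family.

## Appendix A. Review of Extended Formulations

The slack matrix of a polytope lists the value of each facet-defining affine function at each vertex. The nonnegative rank of a matrix is the least number of nonnegative rank-one matrices that sum to it.

**Theorem A.1** (Yannakakis [19]). *The extension complexity of a polytope of positive dimension equals the nonnegative rank of its slack matrix.*

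**Lemma A.2** (Cone Form). *Let $n>d\geq 2$. Then $\operatorname{xc}(P^d_n)$ is the least number of nonnegative functions on $\{0,\dots,n-1\}$ whose cone contains every polynomial of degree at most $d$ that is nonnegative on this set. It suffices that the cone contain those of the form $\pm\prod_{j=1}^d(x-z_j)$ with distinct $z_j$ in the set.*

*Proof.* Affine functions on $\mathbb R^d$ correspond to polynomials of degree at most $d$. A facet contains at least $d$ vertices, so its polynomial has the stated form after scaling. By Farkas' lemma, every affine function that is nonnegative on a full-dimensional polytope is a nonnegative combination of the facet-defining ones. Now apply Theorem A.1. ∎

## Appendix B. Proofs

**Proof of Lemma 2.4.** For $w\subseteq u$,
$$\operatorname{dist}(z_j,u)\le\operatorname{dist}(z_j,w)\le\operatorname{dist}(z_j,u)+|u|-|w|.$$
This proves part 1. It also gives $|w|/\rho_j(w)\le|u|/\rho_j(u)$, and so $N(w)\le N(u)$.

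For a child $w$, the bound $N(u)\le2N(w)$ follows from $\rho_j(w)\le\rho_j(u)$. The rest of part 2 follows from part 1 and the inequalities $(\alpha-\beta)/\alpha\le\ln(\alpha/\beta)\le(\alpha-\beta)/\beta$.

For part 3, measure lengths in units of $|w|$. Fix $j$, and put $R=|u|$, $\Delta=\operatorname{dist}(z_j,u)$ and $q_j=R/(3R+\Delta)$.

- If $\Delta\le R$, then $q_j\ge1/4$ and $\sum_w\rho_j(w)^{-2}\le\frac19+2\sum_{i\ge3}i^{-2}<1$.
- If $\Delta>R$, then $q_j\ge R/(4\Delta)$ and $\sum_w\rho_j(w)^{-2}\le R/\Delta^2$.

In both cases the vector $(1/\rho_j(w))_w$ has Euclidean norm at most $4q_j$. Since $\sum_jq_j=N(u)$, the triangle inequality gives the claim. ∎

**Proof of Lemma 2.7.** A cell containing a zero has $N\ge1/3$, so every level has a node. By Lemma 2.4(3), at most $64\cdot16\,(d/3)^2<114d^2$ cells of any level are split. This gives the bound $W$.

Every node $u$ has $N(u)>1/16$, so $\rho_j(u)<16d|u|$ for some $j$. Let $u'$ be the cell of the same level that contains $z_j$. For every $i$, the numbers $\rho_i(u)$ and $\rho_i(u')$ are at least $3|u|$ and differ by at most $16d|u|$. Hence
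$$|\varphi(u)-\varphi(u')|\le d\ln(6d).$$
Along the cells containing $z_j$, the value of $\varphi$ grows by at least $1/3$ per level. So the nodes whose $\varphi$ lies in a given unit interval occupy $O(d^2\log d)$ levels, and there are $O(d^4\log d)$ of them. Summing a geometric series gives $Q$. ∎

**Proof of Lemma 3.2.** Let $l=\operatorname{lev}(v)$. We may assume $g_0=l+t<L$. By Lemma 2.4, the sequence $N_s$ is nondecreasing, and for $l<a\le b$,
$$\tfrac18<N_a\le\tfrac d3,\qquad A_a\ge N_a,\qquad A_b\ge A_a+(b-a)N_a.\tag{B.1}$$

*Construction.* Put $\eta=1/160$. Call a level $s\in(g_0,L]$ *marked* if $s=L$ or
$$\lfloor\log_{1+\eta}N_s\rfloor>\lfloor\log_{1+\eta}N_{s-1}\rfloor.$$
There are $O(\log d)$ marked levels. For $g_0\le a<L$, define
$$\sigma(s):=\max\Big(\frac12,\frac{A_s}{24N_s}\Big),\qquad\gamma(a):=\min_{s>a\text{ marked}}\Big(\sigma(s)+\frac{s-a}2\Big).$$
We have $1\le\gamma(a)\le L$, because $A_L\le3LN_L$ by (2.2).

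From $a$, step to $b=a+\lambda$, where $\lambda$ is the largest power of two not exceeding $\gamma(a)$. Stop once $b\ge L$. If $b<L$, then $\gamma(b)\ge\gamma(a)-\lambda/2\ge\lambda/2$. Hence $\lambda_{i-1}\le2\lambda_i$.

*Number of steps.* Call the largest minimizer in $\gamma(a)$ the *target*. It does not change until it is reached or passed. While it is unchanged, $\gamma(b)=\gamma(a)-\lambda/2\le\frac34\gamma(a)$.

Let $s$ be a target, and let $s'$ be the previous target, or $g_0$ if there is none. By (B.1),
$$s-s'\le A_s/N_{s'}\le24\,\sigma(s)N_s/N_{s'}.$$
So $\gamma$ stays between $\sigma(s)$ and $13\sigma(s)N_s/N_{s'}$ while the target is $s$. This phase has at most $1+\log_{4/3}(13N_s/N_{s'})$ steps. The ratios telescope, and the total is $O(\log d)$, independently of $t$, $v$ and $L$. This defines $J$.

*Types of steps.* Every step is of at least one of three types:

- *unit*, if $\lambda=1$;
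- *short*, if $\lambda N_b\le A_b/6$;
- *stable*, if $N_b\le(1+\eta)N_a$.

Indeed, a step with no marked level in $(a,b]$ is stable. Otherwise let $s$ be the last marked level there. Then $N_b\le2N_s$ and $\lambda\le\sigma(s)+\lambda/2$. So $\lambda\le2\sigma(s)$, and the step is unit or short.

*Part 1.* For a short step, (2.2) gives $\varphi(w)-\varphi(v)\ge A_b/2$. Taking $w=v^a$ shows also that $A_a\ge A_b/2$.

For the other types we prove $\varphi(w)\ge\varphi(v^{a-2})$. This suffices, because $a-2>l$ and
$$A_a-A_{a-2}\le3N_{a-1}+3N_{a-2}\le9N_{a-2}\le9A_{a-2}.$$
For a unit step, Lemma 2.4(1) gives $\rho_j(w)\ge\rho_j(v^b)-\frac32|v^b|\ge\rho_j(v^{b-2})$ for every $j$, which is enough.

For a stable step, measure lengths in units of $2^a$ and put $R=2^\lambda\ge2$. Define
$$\theta_j:=\operatorname{dist}(z_j,v^a),\quad\Delta_j:=\operator{dist}(z_j,v^b),\quad p_j:=\frac1{3+\theta_j},\quad q_j:=\frac{R}{3R+\Delta_j}\ge\frac1{3+\theta_j/2}.$$
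Call $z_j$ *near* if $\theta_j<1$, and *far* otherwise. Far zeros satisfy $p_j\le\frac78q_j$, so
$$\sum_{\text{far}}q_j\le8(N_b-N_a)\le N_a/20.$$
Since $\sum_jp_j=N_a$ and $p_j\le\min(q_j,1/3)$, there are at least $2N_a$ near zeros.

Let $D\le R$ be the distance between the least elements of $w$ and $v^a$, and put $D^*:=\max(3,D+1)$. A near zero has $\rho_j(w)\ge D^*$, and $\rho_j(v^{a-2})\le5/2$ by Lemma 2.4(1). Hence
$$\ln\frac{\rho_j(w)}{\rho_j(v^{a-2})}\ge\ln\frac{2D^*}5\ge\frac18\ln D^*.$$
A far zero has
$$\ln\frac{\rho_j(v^{a-2})}{\rho_j(w)}\le\ln\frac{\rho_j(v^a)}{\rho_j(w)}\le\ln\Big(1+\frac D{3+\Delta_j}\Big)\le4q_j\ln D^*.$$
The last inequality uses $q_j\ge1/4$ if $\Delta_j\le R$, and $q_j\ge R/(4\Delta_j)$ otherwise. Summing over all zeros,
$$\varphi(w)-\varphi(v^{a-2})\ge\big(\tfrac14-\tfrac15\big)N_a\ln D^*\ge0.$$

*Part 2.* If step $i$ is short, then $\lambda_{i-1}N_b\le2\lambda_iN_b\le A_b/3\le A_a$.

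Otherwise $N_b\le2N_a$, and it suffices to show $\lambda_{i-1}N_a\le2A_a$. This holds by definition if step $i-1$ is short, and by (B.1) if it is unit or stable. ∎
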